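\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ukk}{\underline\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\title{A short proof of the greedy basis theorem for rank 2 generalized cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

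\begin{document}
\begin{abstract}
We give a short, self-contained proof of Rupel's theorem that a rank 2 generalized cluster algebra has a greedy basis. The combinatorics is reduced to two lemmas about intervals of integers. Invariance under mutation, previously obtained from a bijection between compatible gradings, follows by adding two inequalities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The greedy elements of a rank 2 cluster algebra are defined by making each Laurent coefficient as small as positivity in three consecutive clusters permits. It is not evident that this recursion terminates, or that its output is independent of the cluster in which it is run. Lee, Li, and Zelevinsky \cite{LLZ} proved both facts for binomial exchange relations. Rupel \cite{R} proved them for the polynomial exchange relations of Chekhov and Shapiro \cite{CS}.

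The longest part of Rupel's argument follows a combinatorial formula through a mutation, by means of a bijection between compatible gradings on two different Dyck paths. We show that this step can be omitted. It is enough to have one polynomial with nonnegative coefficients whose rows and columns satisfy a divisibility condition and a degree bound, and such a polynomial can be constructed in about a page. This gives a new proof of the following theorem, using no outside results. The definitions are recalled in Section~\ref{sec:algebra}.

\begin{theorem}[{\cite[Theorem 1.1]{R}}]\label{th:main}
Let $P_1$ and $P_2$ be monic palindromic polynomials with nonnegative coefficients in an ordered field $\kk$. Let $\ukk$ be the subring generated by these coefficients, and let $\cA=\cA(P_1,P_2)$ be the generalized cluster algebra over $\ukk$.
\begin{enumeratea}
\item Exactly one greedy element $x[a_1,a_2]\in\cA$ is pointed at each $(a_1,a_2)\in\ZZ^2$.
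\item Greedy elements are positive and indecomposable.
\item They form a $\ukk$-basis of $\cA$.
\item Every choice of initial cluster gives the same basis.
\item Every cluster monomial belongs to this basis.
\end{enumeratea}
\end{theorem}

Part (b) is proved in this form: if $x[a_1,a_2]=y+y'$ with $y$ and $y'$ positive, then $y$ and $y'$ are scalar multiples of $x[a_1,a_2]$. When $1$ is not a sum of two positive scalars, as for $\ukk=\ZZ$, it follows that there is no decomposition into two nonzero positive elements at all, which is the wording in \cite{R}. For other rings that wording has to be read up to scalars: if $P_1=1+\frac12z+z^2$, every positive element is the sum of its two halves.

\subsection{Organization}
Section~\ref{sec:algebra} contains the algebra, including the Laurent phenomenon, and ends with the proof of Theorem~\ref{th:main}. Its only combinatorial input is Proposition~\ref{prop:array}. That proposition is proved in Section~\ref{sec:gradings}, which can be read on its own.

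\subsection{Related Work}
The greedy recursion, its use for indecomposability, and the reduction of (d) and (e) to two reflections come from \cite{LLZ} and \cite{R}. Proposition~\ref{prop:basis} merges the basis criterion of \cite{R} with the comparison of upper and lower bounds from \cite{BFZ}.

For binomial exchange relations, Lee, Li, Rupel, and Zelevinsky \cite[Proposition 3.7]{LLRZ} characterized greedy elements by divisibility and support; see also \cite[Section 2]{CGM}. They used this to prove existence and mutation invariance algebraically, even in the quantum setting, but their method does not give positivity. Our proof of Proposition~\ref{prop:reflection} rests on their idea. We state the support condition in two adjacent clusters at once, which makes its symmetry visible and removes the division into six support regions.

Scattering diagrams give another route to positivity for binomials \cite{GHKK,CGM}. Burcroff, Lee, and Mou \cite{BLM} extended that theory to polynomials. Their identification of greedy elements with theta functions takes the compatible grading formula as an input.

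The gradings of Section~\ref{sec:gradings} and their weights are Rupel's. Our compatibility condition is modeled on his, in the form that no two edges lie in each other's shadow (see \cite{BLM2}). The factorization and the degree bound in Proposition~\ref{prop:array} have counterparts in \cite[Lemmas 4.4 and 4.21, Proposition 4.22]{R}. We obtain them more quickly by rescaling the gradings, so that sizes of shadows become lengths of intervals. The two lemmas that remain are variants of the cycle lemma \cite{DM} and of the parking process of \cite{KW}, run on a circle. Remote shadows and the bijection between them \cite[4.11--4.20]{R} are not needed.

\section{Generalized Cluster Algebras and their Greedy Elements}\label{sec:algebra}

Write $P_1(z)=\sum_{i=0}^{d_1}\rho_iz^i$ and $P_2(z)=\sum_{i=0}^{d_2}\varrho_iz^i$, with degrees $d_1,d_2\ge0$. By hypothesis $P_i(0)=1$ and $z^{d_i}P_i(z^{-1})=P_i(z)$. Define $x_k\in\kk(x_1,x_2)$ for $k\in\ZZ$ by
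\[
x_{k-1}x_{k+1}=\begin{cases}P_1(x_k)&\text{for $k$ even,}\\ P_2(x_k)&\text{for $k$ odd.}\end{cases}
\]
The algebra $\cA$ is generated over $\ukk$ by all the $x_k$. Each \emph{cluster} $\{x_k,x_{k+1}\}$ generates the field $\kk(x_1,x_2)$, so it is algebraically independent. The \emph{cluster monomials} are the products $x_k^mx_{k+1}^n$ with $m,n\ge0$.

Put $\cT_k=\ukk[x_k^{\pm1},x_{k+1}^{\pm1}]$. An element is \emph{positive} if it lies in every $\cT_k$ and has nonnegative coefficients there. We will show that the coefficients of greedy elements even lie in the semiring $\Sigma$ generated by $0$, the $\rho_i$, and the $\varrho_i$.

For $\ell=1,2$, let $\sigma_\ell$ be the $\kk$-automorphism of $\kk(x_1,x_2)$ that fixes $x_\ell$ and sends $x_{\ell-1}$ to $x_{\ell+1}$. The exchange relation depends only on the parity of $k$, so $\sigma_\ell(x_k)=x_{2\ell-k}$ for all $k$. Hence the group $W=\langle\sigma_1,\sigma_2\rangle$ acts transitively on clusters. The words ``by symmetry'' will refer to the relabeling $x_k\leftrightarrow x_{3-k}$, $P_1\leftrightarrow P_2$. We write $[n]_+=\max(n,0)$ and $a=(a_1,a_2)$.

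\subsection{Structure of the Algebra}
Let $\cU=\cT_0\cap\cT_1\cap\cT_2$. Any $y\in\cT_1$ can be written as
\begin{equation}\label{eq:fg}
y=\sum_n f_n(x_2)\,x_1^{-n}=\sum_j g_j(x_1)\,x_2^{-j},\qquad f_n,g_j\in\ukk[z^{\pm1}].
\end{equation}
The exchange relations turn this into
\begin{equation}\label{eq:mutate}
y=\sum_n \frac{f_n(x_2)}{P_1(x_2)^n}\,x_3^{n}=\sum_j \frac{g_j(x_1)}{P_2(x_1)^j}\,x_0^{j}.
\end{equation}
Thus $y\in\cU$ if and only if $P_1^n$ divides $f_n$ and $P_2^j$ divides $g_j$ in $\ukk[z^{\pm1}]$ for all $n,j>0$. In that case $f_n/P_1^n$ has the same lowest term as $f_n$ for every $n$, because $P_1(0)=1$. The same holds for $g_j/P_2^j$ and $g_j$.

An element of $\cT_1$ is \emph{pointed at} $a\in\ZZ^2$ if it has the form
\begin{equation}\label{eq:pointed}
\sum_{p,q\ge0}c_1(p,q)\,x_1^{p-a_1}x_2^{q-a_2}
\end{equation}
with $c_1(0,0)=1$. Since $x_0,x_1,x_2,x_3\in\cU$, an example in $\cU$ is the \emph{standard monomial}
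\[
\zeta[a]=x_0^{[a_2]_+}x_1^{[-a_1]_+}x_2^{[-a_2]_+}x_3^{[a_1]_+}=x_1^{-a_1}x_2^{-a_2}P_2(x_1)^{[a_2]_+}P_1(x_2)^{[a_1]_+}.
\]

\begin{proposition}\label{prop:basis}
For each $a\in\ZZ^2$ let $y[a]\in\cU$ be pointed at $a$, and suppose that $y[a]=\zeta[a]$ for $a\notin\ZZ_{>0}^2$. Then the $y[a]$ form a $\ukk$-basis of $\cU$.
\end{proposition}
\begin{proof}
In a nontrivial linear combination of the $y[a]$, choose an index $a$ that occurs and has $a_1+a_2$ maximal. The monomial $x_1^{-a_1}x_2^{-a_2}$ cannot cancel, which proves independence.

Let $y\in\cU$. By subtracting multiples of the $y[a]$ with $a\in\ZZ_{>0}^2$, in decreasing order of $a_1+a_2$, we remove in finitely many steps all monomials with two negative exponents. Then, in the notation \eqref{eq:fg},
\[
y=\sum_{n>0}f_n(x_2)\,x_1^{-n}+\sum_{j>0}g_j(x_1)\,x_2^{-j}+h(x_1,x_2),
\]
where these $f_n$, these $g_j$, and $h$ are polynomials. The quotients $f_n/P_1^n$ and $g_j/P_2^j$ have the same lowest terms as $f_n$ and $g_j$, so they are polynomials too. Hence $y\in\ukk[x_2,x_3]+\ukk[x_0,x_1]+\ukk[x_1,x_2]$. This space is spanned by the $\zeta[a]$ with $a\notin\ZZ_{>0}^2$.
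\end{proof}

\begin{corollary}[Laurent Phenomenon]\label{cor:laurent}
We have $\cA=\cU$.
\end{corollary}
\begin{proof}
Taking $y[a]=\zeta[a]$ gives $\cU=\ukk[x_0,x_1,x_2,x_3]\subset\cA$. The variable $x_4=P_2(x_3)/x_2$ lies in $\cT_1\cap\cT_2$. It also lies in $\cT_0$. Indeed, $x_3\in x_1^{-1}+x_2\,\ukk[x_1^{-1},x_2]$, so $x_4$ differs by an element of $\ukk[x_1^{-1},x_2]\subset\cT_0$ from
\[
P_2(x_1^{-1})/x_2=x_1^{-d_2}x_0 .
\]
Therefore $\sigma_2(\cU)=\ukk[x_1,x_2,x_3,x_4]\subset\cU$, and $\sigma_1(\cU)\subset\cU$ by symmetry. So $\cU$ is $W$-stable and contains every $x_k$.
\end{proof}

\subsection{Greedy Elements}
Fix $a\in\ZZ^2$. To an array $c_1\colon\ZZ_{\ge0}^2\to\ukk$ we attach two more arrays $c_0$ and $c_2$ by the power series identities
\begin{equation}\label{eq:arrays}
\sum_pc_0(p,q)z^p=P_2(z)^{q-a_2}\sum_pc_1(p,q)z^p,\qquad
\sum_qc_2(p,q)z^q=P_1(z)^{p-a_1}\sum_qc_1(p,q)z^q.
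\end{equation}
Suppose that $c_1$ has finite support. By \eqref{eq:mutate}, the element \eqref{eq:pointed} lies in $\cA=\cU$ exactly when $c_0$ and $c_2$ have finite support. Its expansions in $\cT_0$ and $\cT_2$ are then
\[
\sum_{p,q\ge0}c_0(p,q)\,x_1^{p-a_1}x_0^{a_2-q}\qquad\text{and}\qquad\sum_{p,q\ge0}c_2(p,q)\,x_3^{a_1-p}x_2^{q-a_2}.
\]
Since $P_1(0)=P_2(0)=1$, the differences $c_1(p,q)-c_0(p,q)$ and $c_1(p,q)-c_2(p,q)$ are linear combinations of the $c_1(p',q')$ with $p'+q'<p+q$. Written out with multinomial coefficients, they are the two alternating sums in \cite[Definition 2.11]{R}. That definition therefore reads as follows.

\begin{definition}
An element pointed at $a$ is \emph{greedy} if $c_1=\max\big([c_1-c_0]_+,[c_1-c_2]_+\big)$ at every $(p,q)\ne(0,0)$. Equivalently,
\begin{equation}\label{eq:greedy}
\min\big(c_0(p,q),\,c_1(p,q),\,c_2(p,q)\big)=0\qquad\text{for all }(p,q)\ne(0,0).
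\end{equation}
\end{definition}

The first form is a recursion on $p+q$, so at most one greedy element is pointed at $a$.

\begin{lemma}\label{le:indecomposable}
If $x\in\cA$ is greedy and $x=y+y'$ with $y$ and $y'$ positive, then $y$ and $y'$ are scalar multiples of $x$.
\end{lemma}
\begin{proof}
In each cluster, a monomial absent from $x$ is absent from $y$. Thus $y$ has the form \eqref{eq:pointed}, with arrays $e_0,e_1,e_2$ such that $e_k$ vanishes wherever $c_k$ does. Put $t=e_1(0,0)$, and let $b_k=e_k-tc_k$ be the arrays of $y-tx$.

If $y\ne tx$, choose $(p,q)$ with $b_1(p,q)\ne0$ and $p+q$ minimal. Then $(p,q)\ne(0,0)$, and minimality gives $b_0(p,q)=b_1(p,q)=b_2(p,q)$. But one of these three numbers vanishes by \eqref{eq:greedy}, a contradiction.
\end{proof}

\subsection{Construction of Greedy Elements}
The next statement is proved in Section~\ref{sec:gradings}. The zero polynomial has degree $-\infty$.

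\begin{proposition}\label{prop:array}
Let $a_1,a_2>0$. There is a finitely supported array $c\colon\ZZ_{\ge0}^2\to\Sigma$ with $c(0,0)=1$ and the following properties.
\begin{enumeratea}
\item If $p\ge a_1$ and $q\ge a_2$, then $c(p,q)=0$.
\item If $p<a_1$, then $\sum_qc(p,q)z^q=P_1(z)^{a_1-p}Q_p(z)$ with $Q_p\in\Sigma[z]$. Here $Q_0=1$, and $\deg Q_p<a_2p/a_1$ for $p>0$.
\item If $q<a_2$, then $\sum_pc(p,q)z^p=P_2(z)^{a_2-q}R_q(z)$ with $R_q\in\Sigma[z]$. Here $R_0=1$, and $\deg R_q<a_1q/a_2$ for $q>0$.
\end{enumeratea}
\end{proposition}

For $a\in\ZZ_{>0}^2$, let $x[a]$ be the element \eqref{eq:pointed} with $c_1=c$. For all other $a$, let $x[a]=\zeta[a]$.

\begin{proposition}\label{prop:greedy}
For every $a\in\ZZ^2$, the element $x[a]$ lies in $\cA$ and is greedy. Its arrays take values in $\Sigma$, and for $(p,q)\ne(0,0)$ they satisfy
\begin{align}
c_0(p,q)&=0\quad\text{if $q\le a_2$ and $a_1q\le a_2p$,}\tag{V0}\label{V0}\\
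c_1(p,q)&=0\quad\text{if $p\ge a_1$ and $q\ge a_2$,}\tag{V1}\label{V1}\\
c_2(p,q)&=0\quad\text{if $p\le a_1$ and $a_1q\ge a_2p$.}\tag{V2}\label{V2}
\end{align}
\end{proposition}
\begin{proof}
The array $c_1$ has finite support and values in $\Sigma$. It satisfies \eqref{V1} by Proposition~\ref{prop:array}(a) or by the formula for $\zeta[a]$.

Consider $c_2$. For $p\ge a_1$, the series $\sum_qc_2(p,q)z^q$ is a product of polynomials in $\Sigma[z]$, by \eqref{eq:arrays}. For $p\le a_1$ there are two cases.
\begin{itemize}
\item Suppose $a\in\ZZ_{>0}^2$. For $p<a_1$ the series is $Q_p$, which gives \eqref{V2}. For $p=a_1$, condition \eqref{V2} is a case of \eqref{V1}.
\item Suppose $x[a]=\zeta[a]$. The series is $1$ for $p=0\le a_1$. It is $0$ for $0<p\le a_1$, since then $a_2\le0$.
\end{itemize}
So $c_2$ has finite support, takes values in $\Sigma$, and satisfies \eqref{V2}. The claims about $c_0$ follow by symmetry. In particular $x[a]\in\cA$.

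To get \eqref{eq:greedy}, it remains to see that every $(p,q)$ satisfies one of the three hypotheses. This is clear if $p<a_1$ and $q<a_2$, or if $p\ge a_1$ and $q\ge a_2$. If $p<a_1$ and $q\ge a_2$, then $a_1q\ge pq\ge a_2p$, so \eqref{V2} applies. The last case is symmetric.
\end{proof}

We now rewrite these vanishing conditions in a form adapted to $\sigma_2$.

\begin{lemma}\label{le:support}
Let $a_2>0$ and $a_1\in\ZZ$, and put $a_1'=d_2a_2-a_1$.
\begin{enumeratea}
\item In $\cT_2$, every monomial $x_3^nx_2^{-j}$ of $x[a]-x_3^{a_1}x_2^{-a_2}$ satisfies $a_2n<a_1[j]_+$.
\item In $\cT_1$, every monomial $x_1^nx_2^{-j}$ of $x[a]-x_1^{a_1'}x_2^{-a_2}$ satisfies $a_2n<a_1'[j]_+$.
\end{enumeratea}
\end{lemma}
\begin{proof}
(a) We have $n=a_1-p$ and $j=a_2-q$, where $(p,q)\ne(0,0)$ and $c_2(p,q)\ne0$. If $n\ge0$, then $a_1\ge0$ and \eqref{V2} gives $a_2n<a_1j\le a_1[j]_+$. If $n<0\le a_1$, the claim is trivial. If $a_1<0$, then $a_2n\le a_2a_1\le a_1[j]_+$, and equality throughout would force $p=q=0$.

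(b) Write $x[a]=\sum_{j\le a_2}g_j(x_1)x_2^{-j}$ and put $q=a_2-j$. For $j\le0$, condition \eqref{V1} says that all exponents in $g_j$ are negative, as required. For $0<j\le a_2$ we use
\[
g_j(z)=P_2(z)^j\sum_pc_0(p,q)z^{p-a_1}.
\]
If $j=a_2$, the sum is $z^{-a_1}$ by \eqref{V0}. Then $g_j$ has leading term $z^{a_1'}$, and its other exponents satisfy $n<a_1'$. If $j<a_2$, then \eqref{V0} gives $a_2(p-a_1)<-a_1j$ for each nonzero term of the sum. Hence $a_2\deg g_j<a_2d_2j-a_1j=a_1'j$.
\end{proof}

\begin{proposition}\label{prop:reflection}
For all $a\in\ZZ^2$,
\[
\sigma_1\big(x[a_1,a_2]\big)=x\big[a_1,\,d_1[a_1]_+-a_2\big],\qquad \sigma_2\big(x[a_1,a_2]\big)=x\big[d_2[a_2]_+-a_1,\,a_2\big].
\]
\end{proposition}
\begin{proof}
By symmetry we treat only $\sigma_2$. If $a_2\le0$, then $x[a]=x_1^{[-a_1]_+}x_2^{-a_2}x_3^{[a_1]_+}$ and the formula is clear. Let $a_2>0$, put $a_1'=d_2a_2-a_1$, and consider
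\[
y=x[a_1,a_2]-\sigma_2\big(x[a_1',a_2]\big)\in\cA .
\]
Apply Lemma~\ref{le:support} to both $(a_1,a_2)$ and $(a_1',a_2)$. Since $\sigma_2$ exchanges $x_1$ and $x_3$, the distinguished monomials cancel in both clusters. So every monomial of $y$ in $\cT_2$ obeys the inequality in part (a), and every monomial of $y$ in $\cT_1$ obeys the inequality in part (b).

Suppose $y\ne0$, and expand it as in \eqref{eq:fg}. Let $n$ be maximal with $f_n\ne0$, and let $-j$ be the lowest exponent in $f_n$. By \eqref{eq:mutate}, the monomial $x_3^nx_2^{-j}$ occurs in the expansion of $y$ in $\cT_2$. Therefore
\[
a_2n<a_1[j]_+ .
\]
On the other hand, $g_j$ has lowest exponent $-n$ and is divisible by $P_2^{[j]_+}$. Its degree is thus at least $d_2[j]_+-n$, and so
\[
a_2\big(d_2[j]_+-n\big)<a_1'[j]_+ .
\]
Adding the two inequalities gives $d_2a_2[j]_+<d_2a_2[j]_+$. Hence $y=0$, and applying the involution $\sigma_2$ gives the formula.
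\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) is Proposition~\ref{prop:greedy}, together with the uniqueness noted after \eqref{eq:greedy}. Part (c) follows from Proposition~\ref{prop:basis} and Corollary~\ref{cor:laurent}.

By Proposition~\ref{prop:reflection}, the group $W$ permutes the $x[a]$. Any cluster is $\{w(x_1),w(x_2)\}$ for some $w\in W$, and $w$ preserves the exchange relations. The greedy elements defined from this cluster are therefore the $w(x[a])$. The order of the two variables is immaterial, because the definition is symmetric. This proves (d).

Each $x[a]$ has coefficients in $\Sigma$ in the initial cluster, so each $w(x[a])$ has coefficients in $\Sigma$ in the cluster $\{w(x_1),w(x_2)\}$. Hence all greedy elements are positive, and Lemma~\ref{le:indecomposable} completes (b). Finally, $w(x_1)^mw(x_2)^n=w(x[-m,-n])$ for $m,n\ge0$, which proves (e).
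\end{proof}

\section{Combinatorics of Gradings: Full Intervals}\label{sec:gradings}

Fix $a_1,a_2>0$ and set
\[
N=a_1a_2,\qquad H=a_2\ZZ,\qquad V=a_1\ZZ-1.
\]
Modulo $N$, the set $H$ has $a_1$ elements and $V$ has $a_2$ elements. The two sets are allowed to meet. A \emph{pair of gradings} consists of $N$-periodic functions
\[
S_1\colon H\to\{0,\dots,d_1\},\qquad S_2\colon V\to\{0,\dots,d_2\}.
\]
Write $|S_i|$ for the sum of the values of $S_i$ over one period. Define the weights $c_{S_1}=\prod_h\rho_{S_1(h)}$ and $c_{S_2}=\prod_v\varrho_{S_2(v)}$, with the products also taken over one period.

An \emph{interval} is a nonempty finite set of consecutive integers. Its initial and final segments are the subintervals containing its first and its last point, respectively. The two \emph{masses} of an interval $I$ are
\[
\mu_1(I)=a_1\sum_{h\in H\cap I}S_1(h),\qquad \mu_2(I)=a_2\sum_{v\in V\cap I}S_2(v).
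\]

\begin{definition}\label{def:compatible}
An interval is \emph{$1$-full} if $\mu_1(J)\ge|J|$ for each of its initial segments $J$. It is \emph{$2$-full} if $\mu_2(J)\ge|J|$ for each of its final segments $J$. The pair $(S_1,S_2)$ is \emph{compatible} if no interval is both $1$-full and $2$-full.
\end{definition}

The reflection $t\mapsto-1-t$ exchanges the roles of the indices $1$ and $2$ in this definition. Note also that a final segment of a $2$-full interval is $2$-full.

\begin{remark}
Picture $a_2S_2(v)$ cars starting at each $v\in V$ and driving left to the first vacant integer. An interval is $2$-full when the cars starting inside it suffice to fill it. For $1$-full intervals the cars start on $H$ and drive right. Reading the points of $H$ and $V$ in $[0,N-1]$ from left to right, with $H$ first in a tie, gives the horizontal and vertical steps of the maximal Dyck path of \cite{LLZ,R}. Neither description is used below.
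\end{remark}

\begin{lemma}\label{le:cycle}
The pair $(S_1,S_2)$ is compatible if and only if $\mu_1(K)<|K|$ for every $2$-full interval $K$.
\end{lemma}
\begin{proof}
The condition is sufficient, because a $1$-full interval $K$ has $\mu_1(K)\ge|K|$. Conversely, suppose that $K$ is $2$-full and $\mu_1(K)\ge|K|$. Let $I$ be the shortest final segment of $K$ with $\mu_1(I)\ge|I|$. For a proper initial segment $J$ of $I$, minimality gives $\mu_1(I\setminus J)<|I\setminus J|$, so $\mu_1(J)>|J|$. Thus $I$ is both $1$-full and $2$-full.
\end{proof}

\begin{lemma}\label{le:parking}
Fix $S_2$, put $p=|S_2|$, and let $B\subset\ZZ$ be the union of all $2$-full intervals.
\begin{enumeratea}
\item If $p\ge a_1$, there is a $2$-full interval of length $N$.
\item If $p<a_1$, there are disjoint $2$-full intervals $K_1,\dots,K_r$ whose union is a set of representatives for $B$ modulo $N$. They satisfy $|K_i|=\mu_2(K_i)$ and $\sum_i|K_i|=a_2p$.
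\end{enumeratea}
\end{lemma}
\begin{proof}
Let $I$ and $I'$ be $2$-full intervals whose union is an interval, with $\max I\le\max I'$. A final segment of $I\cup I'$ is a final segment of $I$ or of $I'$, or a disjoint union of one of each. So $I\cup I'$ is $2$-full. By induction on length, every interval contained in $B$ lies in a $2$-full interval.

Suppose $B=\ZZ$. Then there is a $2$-full interval of length at least $N$, and hence one of length exactly $N$. Its mass is $a_2p\ge N$, so $p\ge a_1$.

Suppose instead that some $t$ is not in $B$. By periodicity $t+N\notin B$. Let $K_1,\dots,K_r$ be the maximal intervals of $B$ between $t$ and $t+N$. Each lies in a $2$-full interval, so by maximality each is $2$-full. Moreover $\mu_2(K_i)=|K_i|$, since otherwise $K_i$ would remain $2$-full after adding the point on its left. A single point of positive mass is $2$-full, so all the mass lies in $B$. Therefore
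\[
a_2p=\sum_i\mu_2(K_i)=\sum_i|K_i|<N,
\]
and $p<a_1$. The two cases thus correspond exactly to (a) and (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:array}]
Let $c(p,q)$ be the sum of $c_{S_1}c_{S_2}$ over all compatible pairs with $|S_2|=p$ and $|S_1|=q$. This array has finite support and values in $\Sigma$, and $c(0,0)=1$. By the symmetry of Definition~\ref{def:compatible}, it suffices to prove (a) and (b). Fix $S_2$ with $|S_2|=p$.

(a) If $p\ge a_1$, Lemma~\ref{le:parking} gives a $2$-full interval $K$ of length $N$. By Lemma~\ref{le:cycle}, every compatible $S_1$ has $a_1|S_1|=\mu_1(K)<N$. That is, $|S_1|<a_2$.

(b) Let $p<a_1$, and take $B$ and $K_1,\dots,K_r$ from Lemma~\ref{le:parking}. Each length $|K_i|=\mu_2(K_i)$ is a multiple of $a_2$, so $K_i$ contains exactly $|K_i|/a_2$ points of $H$. Modulo $N$, therefore, $p$ points of $H$ lie in $B$ and $a_1-p$ do not. By Lemma~\ref{le:cycle}, the values of $S_1$ outside $B$ have no effect on compatibility. Summing over these values gives
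\[
\sum_{S_1\text{ compatible with }S_2}c_{S_1}z^{|S_1|}=P_1(z)^{a_1-p}\,Q_{S_2}(z),
\]
where $Q_{S_2}\in\Sigma[z]$ is the same sum restricted to those $S_1$ that vanish outside $B$.

If $p=0$, then $S_2=0$, the set $B$ is empty, and $Q_{S_2}=1$. If $p>0$, then $r\ge1$, and Lemma~\ref{le:cycle} shows that each $S_1$ in the restricted sum satisfies
\[
a_1|S_1|=\sum_i\mu_1(K_i)<\sum_i|K_i|=a_2p.
\]
So $Q_p=\sum_{|S_2|=p}c_{S_2}Q_{S_2}$ has the required properties.
\end{proof}

\begin{example}
Take $P_1=1+z+z^2$, $P_2=1+z+z^2+z^3$, and $a=(5,2)$. In the period $[0,9]$, the points of $H$ are $0,2,4,6,8$ and those of $V$ are $4,9$. We compute the terms with $p=4$.

Let $(S_2(4),S_2(9))=(1,3)$. The $2$-full intervals in this period are $[3,4]$, $[4,4]$, and $[t,9]$ for $2\le t\le9$. Lemma~\ref{le:cycle} requires $S_1(4)=S_1(6)=S_1(8)=0$ and $S_1(2)\le1$, while $S_1(0)$ is free. The contribution is $(1+z)P_1(z)$. The gradings $(2,2)$ and $(3,1)$ each contribute $P_1(z)$. Thus
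\[
\sum_qc(4,q)z^q=(3+z)P_1(z)=3+4z+4z^2+z^3.
\]
With $z=x_2$, this is the coefficient of $x_1^4$ in the numerator of $x_5=x[5,2]$, as computed in \cite[Example 2.1]{R}.
\end{example}

\end{document}
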